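\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}

\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\uc}{{\underline c}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Vect}{Vec}

\title{Categorifications of the asymptotic ring of a finite Weyl group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short algebraic proof of the theorem of Bezrukavnikov, Finkelberg
and Ostrik which identifies the truncated convolution category of a
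non-exceptional cell in a finite Weyl group, as conjectured by Lusztig.
The proof shows that this category is determined by its Grothendieck ring.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
To a two-sided cell $\uc$ in a finite Weyl group G.~Lusztig attached a based
ring $J_\uc$, a finite group $\G$, and a monoidal category of perverse sheaves
with Grothendieck ring $J_\uc$. He conjectured (\cite[3.15]{lead}, \cite{Lt})
that the ring and the category are those of $\G$-equivariant vector bundles on
$X\times X$, for some finite $\G$-set $X$. Bezrukavnikov, Finkelberg and Ostrik
\cite[Theorem~4]{BFO} proved this for the ring in all cases, and for the
category whenever $\uc$ is not exceptional. Their theorem also covers
monodromic sheaves.

We take this to be the main theorem of \cite{BFO}, and we reprove it in full
(Theorem~\ref{conj} below). It contains Theorem~3(a) of that paper. The affine
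Theorems~1 and~2, from which it is derived there, and Theorem~3(b) are neither
used nor reproved here.

\subsection{}
The argument of \cite{BFO} embeds the category into the category of an affine
cell. The latter is described by means of nearby cycles, the geometric Satake
equivalence and the results of \cite{B}, \cite{BO}. This gives the answer up to
a 3-cocycle and a collection of 2-cocycles. These are removed separately for
abelian $\G$ and for $S_3$, $S_4$, $S_5$, with the help of character tables of
cell rings and the lists of all $16$ and $27$ indecomposable module categories
over $\Rep(S_4)$ and $\Rep(S_5)$. For the corresponding categories of
Harish-Chandra bimodules, Losev and Ostrik \cite{LO} use a different embedding,
which comes from finite $W$-algebras; see the survey \cite{Oicm}.

We use no embedding. The only property of the category that we need is that its
Grothendieck ring is $J_\uc$. About this ring we need only Lusztig's numerical
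results from the 1980s, recalled in~\ref{facts}. Even rigidity, which was proved
in \cite{BFO} and by other methods in \cite[\S9]{trunc} and \cite{EW}, comes out
as a consequence.

The groups $\G=S_3,S_4,S_5$ are treated together. We consider a left cell whose
Lusztig subgroup is generated by a transposition. An inequality, which turns out
to be an equality, shows that the simple objects attached to this left cell have
dimension $1$ or $2$. An invertible object $\eps$ of order two fixes all those
of dimension $2$, and every simple bimodule over the algebra $1\oplus\eps$ is
invertible. These bimodules form the group $\G$, and the simple right modules
form the set $X$.

\subsection{}
Several ideas are borrowed. The abelian case is essentially that of
\cite[\S5]{BFO}. So are the passage to a pointed dual category, the use of a
module category of rank one to kill a 3-cocycle, and the detection of 2-cocycles
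by counting simple objects. A common stabilizer of the two-dimensional objects
appears in the work of Izumi--Kosaki \cite{IK}, Bichon--Natale \cite[\S6]{BN}
and Natale--Plavnik \cite[\S6]{NP} on semisimple Hopf algebras with irreducible
degrees at most $2$. The last of these is the closest precedent for
Proposition~\ref{pointed}. Proposition~\ref{ring}(b) is a standard argument
about the adjoint subring, cf.~\cite{GN}.

\section{The asymptotic ring}

\subsection{Lusztig's results}\label{facts}
Let $\uc$ be a two-sided cell in a finite Weyl group $W$, and let $\G$ be its
group \cite[Chapter~4]{book}. Put $J=J_\uc$ and $N=|\G|$. We write $Z(g)$ for
the centralizer of $g\in\G$, and $\kappa(H)$ for the number of conjugacy classes
of a group $H$. Until Section~\ref{last} we assume that $\G$ is an elementary
abelian 2-group (possibly trivial) or one of $S_3,S_4,S_5$. This always holds if
$W$ is irreducible. We use the following facts.

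\smallskip
(J1) The ring $J$ has a basis $B=\{t_w\}_{w\in\uc}$ with nonnegative structure
constants, and an anti-involution $t_w^*=t_{w^{-1}}$. Its unit is a sum of
orthogonal idempotents $1_i\in B$, indexed by the set $I$ of left cells in
$\uc$. The sets $B_{ij}=B\cap 1_iJ1_j$ are nonempty and partition $B$. Let
$\tau$ be the linear form equal to $1$ on each $1_i$ and to $0$ on the rest of
$B$. Then $\tau$ is a trace, and $B$ is orthonormal for
$\langle x,y\rangle=\tau(xy^*)$.

\smallskip
(J2) The algebra $J\otimes\BQ$ is split semisimple. Its simple modules
$E_{g,\rho}$ are labeled by some of the conjugacy classes of pairs $g\in\G$,
$\rho\in\Irr Z(g)$; for the other pairs put $E_{g,\rho}=0$. One has
$$\tau=\sum_E f_E^{-1}\tr(\,\cdot\,,E),\qquad f_{E_{g,\rho}}=|Z(g)|/\dim\rho .$$

\smallskip
(J3) For each $i\in I$ there is a subgroup $H_i\subset\G$ such that, for all
pairs $(g,\rho)$, the number $\dim 1_iE_{g,\rho}$ is the multiplicity of $\rho$
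in the permutation representation of $Z(g)$ on the fixed set $(\G/H_i)^g$.

\smallskip
(J4) If $\G$ is abelian and $\uc$ is not exceptional, then both $\{1\}$ and $\G$
occur among the $H_i$. If $\G=S_n$ with $n=3,4,5$, then the standard subgroups
$S_2$, $S_{n-1}$, $S_n$ occur, and every nontrivial $H_i$ contains a
transposition.

\smallskip
For (J1) and (J2) see \cite[\S3]{lead}, \cite[Chapters~18--20]{unequal} and
\cite[4.14]{book}. The number $\dim 1_iE$ is the multiplicity of $E$ in the left
cell representation. These multiplicities were determined in \cite{french} and
put in the form (J3), (J4) in \cite[3.8]{lead}; see also
\cite[0.2--0.3]{newbasis}.

\subsection{}\label{casimir}
We draw some immediate consequences. By (J1),
$$\langle xy,z\rangle=\langle y,x^*z\rangle=\langle x,zy^*\rangle .$$
If $x\in B_{ij}$ and $y\in B_{jl}$, then $xy\ne0$, since $x^*x$ contains $1_j$.

Fix $i$ and put $R=1_iJ1_i$. The simple modules of $R\otimes\BQ$ are the nonzero
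spaces $1_iE$. Since the form $\langle\,,\rangle$ is positive definite, $*$
fixes the central idempotents of $R\otimes\BQ$. Put
$$\Omega=\sum_{z\in B_{ii}}zz^* .$$
The trace of left multiplication by $h$ on $R$ is
$\sum_z\langle hz,z\rangle=\tau(h\Omega)$. It is also
$\sum_E\dim(1_iE)\tr(h,1_iE)$. Comparison with (J2) shows that
\begin{equation}\label{omega}
\Omega\text{ acts on }1_iE\text{ by the scalar }f_E\dim 1_iE .
\end{equation}

If $1_iE$ is one-dimensional, its character $\chi$ is integer valued, and
\eqref{omega} reads $\sum_z\chi(z)^2=f_E$. One such character is the
Frobenius--Perron dimension $d$. It is positive on $B_{ii}$, and
$|\chi(z)|\le d(z)$ for all $\chi$ and $z$, see \cite[\S3.3]{EGNO}. Now
$f_E\le N$ for all $E$, with equality for $E_{1,1}$, and $\dim 1_iE_{1,1}=1$.
Hence
\begin{equation}\label{dim}
d(\Omega)=\sum_{z\in B_{ii}}d(z)^2=N .
\end{equation}
If $d(z)=1$, then $zz^*=z^*z=1_i$. So the basis elements with $d=1$ form a
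group.

Finally, $|B_{ij}|=\sum_E\dim 1_iE\cdot\dim 1_jE$. Suppose that $H_a=\G$. Then
by (J3) the number $|B_{ai}|$ counts the $\G$-orbits on the set of pairs $(g,x)$
with $x\in(\G/H_i)^g$. That is,
\begin{equation}\label{classes}
|B_{ai}|=\kappa(H_i).
\end{equation}

\subsection{Categorifications}
Let $k$ be an algebraically closed field of characteristic zero. A
\emph{categorification} of $J$ is a semisimple $k$-linear monoidal category $\C$
with finite-dimensional Hom spaces, together with a ring isomorphism
$K(\C)\simeq J$ which matches the simple objects with $B$. We do not assume that
$\C$ is rigid. We denote a simple object and its class by the same letter, and
we put $\C_{ij}=1_i\otimes\C\otimes1_j$.

\begin{Thm}\label{unique}
Assume that $\uc$ is not exceptional. Then every categorification of $J$ is
monoidally equivalent to the convolution category $\Coh_\G(X\times X)$, for some
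finite $\G$-set $X$.
\end{Thm}

The proof is completed in~\ref{proof}.

\section{The left cell of a transposition}\label{transp}

\subsection{The ring}
In this section $\G=S_n$ with $n=3,4,5$. Let $s=(12)$ and $m=|Z(s)|<N$. Choose
$b\in I$ with $H_b=\langle s\rangle$. We use the notation of~\ref{casimir} for
$i=b$, and we write $1$ for $1_b$.

The set $(\G/H_b)^g$ is empty unless $g$ is conjugate to $1$ or $s$, and
$(\G/H_b)^s=Z(s)/\langle s\rangle$. So by (J2), (J3) and \eqref{omega} the
simple modules of $R\otimes\BQ$ are the nonzero ones in the following list:
$$
\begin{array}{ll|c|c|c}
&&\text{dimension}&f_E&\Omega\\ \hline
1_bE_{1,\rho},&\rho\in\Irr\G&\dim\rho^s&N/\dim\rho&N\dim\rho^s/\dim\rho\\
1_bE_{s,\sigma},&\sigma\in\Irr(Z(s)/\langle s\rangle)&\dim\sigma&m/\dim\sigma&m
\end{array}
$$
Here $\rho^s$ is the space of $s$-invariants. The orthogonality relations for
$\G$ give
\begin{equation}\label{rank}
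|B_{bb}|=\sum_\rho\Bigl(\frac{\dim\rho+\tr(s,\rho)}2\Bigr)^2
+\sum_\sigma(\dim\sigma)^2=\frac{N+m}4+\frac m2=\frac{N+3m}4 .
\end{equation}
Let $e\in R\otimes\BQ$ be the central idempotent which acts by $0$ on the
modules of the first row and by $1$ on those of the second. Then
$\tau(e)=\sum_\sigma(\dim\sigma)^2/m=1/2$. Put
$$\eps=1-2e,\qquad P=\{z\in B_{bb}\mid d(z)=1\}.$$
Thus $\eps$ is a central self-adjoint element of order two in $R\otimes\BQ$.

\begin{Prop}\label{ring}
{\rm(a)} If $z\in B_{bb}\setminus P$, then $d(z)=2$ and $\eps z=z$. Such
elements $z$ exist.

{\rm(b)} Every element of $B_{bb}$ occurs in some power of $\Omega$.

{\rm(c)} We have $\eps\in P$. For each $z\in B_{bb}$, either $zz^*\in\BZ P$, or
$zz^*=1+\eps+u$ with $u=u^*\in B_{bb}\setminus P$.
\end{Prop}

\begin{proof}
(a) The character $\chi$ of $1_bE_{s,1}$ satisfies $\sum_z\chi(z)^2=m$, and it
equals $\pm1$ on $P$. So $|P|\le m$. Outside $P$ we have $d\ge2$. By \eqref{dim}
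and \eqref{rank},
$$N\ \ge\ |P|+4(|B_{bb}|-|P|)\ =\ N+3(m-|P|)\ \ge\ N .$$
Hence $|P|=m<|B_{bb}|$, and $d=2$ outside $P$. Next,
$$\sum_{z\in B_{bb}}\langle ez,ez\rangle=\tau(e\Omega)=m\,\tau(e).$$
Each of the $m$ elements of $P$ contributes $\tau(e)$ to this sum. So $ez=0$ for
all $z\notin P$.

(b) Let $B'$ be the set of basis elements which occur in powers of $\Omega$, and
put $v=\sum_{y\in B'}d(y)y$. Multiplication by $\Omega$ preserves $\BZ B'$. For
$y\in B'$ we have
$$\langle\Omega v,y\rangle=\langle v,\Omega y\rangle=d(\Omega y)=Nd(y).$$
So $\Omega v=Nv$. The same holds with $B_{bb}$ in place of $B'$. But the
conjugates of $s$ generate $\G$, so $\rho^s=\rho$ only for trivial $\rho$. By
the list above, $N$ is therefore a simple eigenvalue of $\Omega$ on
$R\otimes\BQ$. Hence $B'=B_{bb}$.

(c) Suppose that $zz^*\notin\BZ P$; by (a) and (b) this happens for some $z$.
Then $d(zz^*)=4$, and $zz^*$ contains $1$ exactly once. So $zz^*=1+g+u$ with
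$g\in P\setminus\{1\}$ and $u\in B_{bb}\setminus P$. Since $zz^*$ is
self-adjoint, $u=u^*$. Multiplying by $e$ and using (a), we get $e+ge=0$.
Therefore
$$\langle g,\eps\rangle=\tau(g)-2\tau(ge)=2\tau(e)=1 .$$
Both $g$ and $\eps$ are unit vectors, so $g=\eps$.
\end{proof}

\subsection{The algebra $A$}\label{algebra}
Let $\C$ be a categorification of $J$. The objects $1,\eps$ span a monoidal
subcategory of $\C_{bb}$. It acts on the multiples of any $z\notin P$, so it has
a module category with one simple object. Hence it is $\Vect_{\BZ/2\BZ}$ with
the trivial associativity constraint.

Let $A=1\oplus\eps$ be the group algebra of $\BZ/2\BZ$ in this subcategory. It
is a separable Frobenius algebra. So the categories of $A$-modules and
$A$-bimodules are semisimple; this does not require $\C$ to be rigid. Let $\D$
be the category of $A$-bimodules in $\C_{bb}$, with the product $\otimes_A$. A
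simple bimodule whose underlying object contains $y\in B_{bb}$ is a summand of
the free bimodule $A\otimes y\otimes A$.

Put $A_+=A$, and let $A_-$ be $A$ with the right action of $\eps$ multiplied by
$-1$. Both bimodules are simple and invertible, and
$A\otimes A\simeq A_+\oplus A_-$. Hence for $U,V\in\D$ there is an isomorphism
of bimodules
\begin{equation}\label{split}
U\otimes V\simeq(U\otimes_AA_+\otimes_AV)\oplus(U\otimes_AA_-\otimes_AV).
\end{equation}

A right $A$-module structure on an object $x$ is an isomorphism
$x\otimes\eps\to x$ whose square, formed by means of
$\eps\otimes\eps\simeq1$, is the identity. So the simple right $A$-modules in
$\C_{ib}$ are as follows.
\begin{itemize}
\item Each $x\in B_{ib}$ with $x\eps=x$ carries two module structures. They
differ by a sign, and they are interchanged by $-\otimes_AA_-$.
\item Each orbit $\{x,x\eps\}$ with two elements gives one module $x\otimes A$.
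It is fixed by $-\otimes_AA_-$.
\end{itemize}
Left modules have a similar description.

\begin{Prop}\label{pointed}
Every simple object of $\D$ is invertible, and $\C_{bb}$ is rigid.
\end{Prop}

\begin{proof}
Call $y\in B_{bb}$ \emph{good} if it occurs in the underlying object of an
invertible bimodule. We claim that all $y$ are good. By \eqref{split}, the
constituents of a product of good elements are good. So by
Proposition~\ref{ring}(b),(c) it is enough to treat the elements of $P$, and the
elements $u$ such that $zz^*=1+\eps+u$ for some $z$.

Let $g\in P$. Since $\eps$ is central in $R$, the algebra
$g\otimes A\otimes g^{-1}$ has underlying object $1\oplus\eps$. Its product
$\eps\otimes\eps\to1$ is nonzero, so a rescaling of $\eps$ identifies it with
$A$. This makes $g\otimes A$ an invertible $A$-bimodule, and $g$ is good.

Let $zz^*=1+\eps+u$. By Proposition~\ref{ring}(a) we can make $z$ a left
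$A$-module and $z^*$ a right $A$-module. Then $z\otimes z^*$ is a bimodule. As
$\eps u=u=u\eps$, its summand $u$ is a sub-bimodule, which we call $U$. Since
$u=u^*$, the object $U\otimes U$ contains $1$. Write \eqref{split} as
$U\otimes U\simeq T\oplus T'$, where $T$ is the term which contains $1$.

Then $T$ has a summand $A_+$ or $A_-$. So $T\otimes_A-$ kills no nonzero
bimodule, and hence neither does $U\otimes_A-$. It follows that $T'\ne0$. Since
$\eps\otimes T'\simeq T'$ and $\eps$ fixes no element of $P$, we get
$d(T')\ge2$. But $d(T)+d(T')=d(u)^2=4$. So $T$ is isomorphic to $A_+$ or $A_-$.
Thus one of the products $U\otimes_AA_\pm\otimes_AU$ is invertible. Therefore
$U$ has a left and a right inverse, and $u$ is good. The claim is proved.

By the claim, every simple bimodule is a summand of $A\otimes U\otimes A$ for
some invertible $U$. By \eqref{split} this is a sum of four invertible
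bimodules, which proves the first assertion.

Since $A$ is Frobenius, the bimodules ${}_1A_A$ and ${}_AA_1$ are dual to each
other on both sides. So for invertible $U$ the underlying object
${}_1A\otimes_AU\otimes_AA_1$ has both duals in $\C_{bb}$, and so do its
summands. By the claim, $\C_{bb}$ is rigid.
\end{proof}

\section{Module categories}

\subsection{Rigidity}
We return to the general setting of Theorem~\ref{unique}.

\begin{Lem}\label{rigid}
Let $\C$ be a categorification of $J$. If $\C_{bb}$ is rigid for one $b\in I$,
then $\C$ is rigid.
\end{Lem}

\begin{proof}
An object $y\in\C_{ji}$ defines a functor
$L_y=y\otimes-:\C_{ib}\to\C_{jb}$ of right $\C_{bb}$-module categories. The
assignment $y\mapsto L_y$ respects products. It is faithful, because products of
composable basis elements are nonzero. For $i=b$ it is an equivalence onto the
category of all module functors $\C_{bb}\to\C_{jb}$.

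Let $x\in B_{ib}$. Since $\C_{bb}$ is rigid, the left adjoint of
$L_{x^*}:\C_{ib}\to\C_{bb}$ is a module functor, and the unit and counit are
morphisms of module functors \cite[\S\S7.11--7.12]{EGNO}. So this adjoint is
$L_y$ for some $y\in\C_{ib}$. For all $w\in B_{ib}$ we have
$\langle y,w\rangle=\langle1_b,x^*w\rangle=\langle x,w\rangle$, hence
$y\simeq x$.

The unit $L_{1_b}\to L_{x^*\otimes x}$ comes from a morphism in $\C$, by the
equivalence above. The counit lies in
$\Hom(L_xL_{x^*},L_{1_i})\simeq\End(L_x)=k$. This line is spanned by the image
of a nonzero morphism $x\otimes x^*\to1_i$, so the counit also comes from $\C$.
By faithfulness the triangle identities hold in $\C$. The same argument applies
to the right adjoint of $L_{x^*}$. So $x$ and $x^*$ are dual to each other on
both sides.

Given $z\in B_{ij}$, choose $y\in B_{jb}$ and a constituent $x$ of $zy$. Then
$z$ is a summand of $x\otimes y^*$, so it has both duals.
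\end{proof}

\subsection{}\label{morita}
We need two standard facts. Module categories are taken to be finite and
semisimple. A fusion category is \emph{pointed} if its simple objects are
invertible.

\smallskip
(M1) Let $\C$ be an indecomposable multi-fusion category and $A$ a nonzero
separable algebra in $\C$. Let $\M$ and $\D$ be the categories of right
$A$-modules and of $A$-bimodules. Then the natural functor
$\C\to\Fun_\D(\M,\M)$ is a monoidal equivalence
\cite[Theorem~7.12.11]{EGNO}.

\smallskip
(M2) Let $S$ be a finite group. The indecomposable module categories over
$\Vect_S$ are the categories $\M(K,\psi)$, where $K\subset S$ is a subgroup and
$\psi\in H^2(K,k^\times)$. The simple objects of $\M(K,\psi)$ form the $S$-set
$S/K$. The number of simple module functors $\M(K,\psi)\to\M(S,1)$ is the number
of irreducible $\psi$-projective representations of $K$. The module endofunctors
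of $\bigoplus_i\M(K_i,1)$ form the monoidal category $\Coh_S(X\times X)$ with
$X=\bigsqcup_iS/K_i$. Finally, suppose that a pointed fusion category with group
$S$ has a module category with one simple object. Then it can be identified with
$\Vect_S$ so that this module category becomes $\M(S,1)$. See \cite{Odr} and
\cite[\S\S7.4, 9.7]{EGNO}.

\subsection{Proof of Theorem~\ref{unique}}\label{proof}
Let $\C$ be a categorification of $J$.

\smallskip
\emph{Step 1: a pointed dual.}
If $\G$ is nonabelian, take $b$, $A$, $\D$ as in Section~\ref{transp}. If $\G$
is abelian, take $b$ with $H_b=\{1\}$, and put $A=1_b$ and $\D=\C_{bb}$. In the
latter case (J3) gives $1_bJ1_b\otimes\BQ\simeq\BQ^N$. So $|B_{bb}|=N$, and by
\eqref{dim} all elements of $B_{bb}$ are invertible.

In both cases $\D$ is pointed and $\C_{bb}$ is rigid. By Lemma~\ref{rigid} the
category $\C$ is multi-fusion, and by (J1) it is indecomposable. Let $S$ be the
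group of simple objects of $\D$. Let $\M_i$ be the category of right $A$-modules
in $\C_{ib}$, and let $X_i$ be its set of simple objects. By (M1),
$$\C\simeq\Fun_\D\Bigl(\bigoplus_i\M_i,\bigoplus_i\M_i\Bigr),\qquad
\C_{ij}\simeq\Fun_\D(\M_j,\M_i).$$
Since $1_i$ is simple, $\M_i$ is indecomposable over $\D$.

\smallskip
\emph{Step 2: the sets $X_i$.}
For nonabelian $\G$ let $t\in S$ be the class of $A_-$. We claim that
\begin{equation}\label{count}
|X_i|=|\G/H_i|,\qquad\text{and}\qquad |X_i^t|=|(\G/H_i)^s|
\ \text{ if $\G$ is nonabelian}.
\end{equation}
For abelian $\G$ we have
$|X_i|=|B_{ib}|=\sum_\rho\dim1_iE_{1,\rho}=|\G/H_i|$.

For nonabelian $\G$, suppose that right multiplication by $\eps$ has $p$ fixed
points and $q$ orbits of size two on $B_{ib}$. By~\ref{algebra}, $|X_i|=2p+q$
and $|X_i^t|=q$. The eigenvalues $-1$ and $1$ of $\eps$ on $1_iJ1_b\otimes\BQ$
have multiplicities $q$ and $p+q$. By the definition of $\eps$ and (J3),
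\begin{align*}
q&=\sum_\sigma\dim1_iE_{s,\sigma}\cdot\dim\sigma=|(\G/H_i)^s|,\\
p+q&=\sum_\rho\dim1_iE_{1,\rho}\cdot\dim\rho^s
=|\langle s\rangle\backslash\G/H_i|=\tfrac12\bigl(|\G/H_i|+q\bigr).
\end{align*}
This proves \eqref{count}.

Choose $a$ with $H_a=\G$. Then $|X_a|=1$. By (M2) we may assume that
$$\D=\Vect_S,\qquad\M_a=\M(S,1),\qquad\M_i=\M(K_i,\psi_i).$$
In particular $\C_{aa}\simeq\Rep(S)$. So \eqref{dim}, \eqref{classes} and
\eqref{count} give
$$|S|=N,\qquad\kappa(S)=\kappa(\G),\qquad|K_i|=|H_i| .$$

\smallskip
\emph{Step 3: $S\simeq\G$ and $K_i\simeq H_i$.}
If $\G$ is abelian, then $\BQ[S]\simeq\BQ^N$. So $S$ is an elementary abelian
2-group, and both isomorphisms follow from the equality of orders.

Let $\G=S_n$. Apply \eqref{count} to a left cell with subgroup $S_{n-1}$. We get
a transitive action of $S$ on $n$ points in which $t$ is a transposition. For
$n\le5$, a transitive subgroup of $S_n$ containing a transposition is $S_n$
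itself or the dihedral group $D_8\subset S_4$ of order $8$. A proper quotient of
$S$ has fewer conjugacy classes than $S$, while $\kappa(D_8)=5=\kappa(S_4)$. So
the image of $S$ is $S_n$. As $|S|=n!$, we may identify $S$ with $\G$ and $t$
with $s$.

A subgroup $K\subset S_n$ contains exactly $|K|\cdot|(S_n/K)^s|/m$
transpositions. So $K_i$ and $H_i$ have the same order and, by \eqref{count},
the same number of transpositions. By (J4), either both groups are trivial or
this number is positive.

A subgroup $K$ which contains a transposition is determined up to conjugacy by
these two numbers. Indeed, its transpositions generate a Young subgroup $Y$
which is normal in $K$. Their number is $1$, $2$, $3$, $4$, $6$ or $10$
according as $Y$ is conjugate to $S_2$, $S_2\times S_2$, $S_3$, $S_3\times S_2$,
$S_4$ or $S_5$. The normalizer of $Y$ modulo $Y$ is $S_1$, $S_2$ or $S_3$, and
in these groups any two subgroups of equal order are conjugate. Thus $K_i$ is
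conjugate to $H_i$.

\smallskip
\emph{Step 4: the classes $\psi_i$ are trivial.}
By (M2), \eqref{classes} and Step~3, the group $K_i$ has
$|B_{ai}|=\kappa(K_i)$ irreducible $\psi_i$-projective representations. By
Schur's count of such representations, this is equivalent to the condition that
$\psi_i(g,h)=\psi_i(h,g)$ whenever $g,h$ commute. The condition passes to any
Sylow subgroup $Q$ of $K_i$. So the twisted group algebra of $Q$ has $\kappa(Q)$
simple modules.

Now $Q$ is abelian or isomorphic to $D_8$, so $|Q|<4\kappa(Q)$. Hence one of
these modules has dimension one, which means that $\psi_i|_Q$ is trivial. This
holds for all Sylow subgroups, so $\psi_i$ is trivial.

By Step~1 and (M2), $\C\simeq\Coh_\G(X\times X)$ with $X=\bigsqcup_iX_i$.
\qed

\section{Truncated convolution categories}\label{last}

\subsection{}
Let $G$ be a connected reductive group, and let $\zeta$ be a tame local system
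of rank one and finite order on its Cartan torus. As in
\cite[Theorem~4]{BFO}, assume that the stabilizer $W$ of $\zeta$ in the Weyl
group of $G$ is the Weyl group of the root subsystem attached to $\zeta$. In the
notation of that paper, $W_\zeta^0=1$.

For a two-sided cell $\uc\subset W$, let $\C_\zeta^\uc$ be the category of sums
of the simple $\zeta$-monodromic perverse sheaves on the base affine space
indexed by $\uc$, with truncated convolution. This is Lusztig's construction
\cite{Lt}; the monodromic version is defined in \cite[5.1]{BFO}. Convolution of
the simple sheaves is given by multiplication of the Kazhdan--Lusztig basis of
$W$ (\cite[13.2]{CS}, \cite[Proposition~5.4]{mon}). So $\C_\zeta^\uc$ is a
categorification of $J_\uc$ over $\overline\BQ_l$, by the definition of $J_\uc$.

\begin{Thm}[{\cite[Theorem~4]{BFO}}]\label{conj}
Let $\G$ be the group attached to $\uc$.

{\rm(a)} The based ring $K(\C_\zeta^\uc)$ is isomorphic to $K_\G(X\times X)$ for
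some finite $\G$-set $X$.

{\rm(b)} If $\uc$ is not exceptional, then $X$ can be chosen so that
$\C_\zeta^\uc$ is monoidally equivalent to $\Coh_\G(X\times X)$.
\end{Thm}

\begin{proof}
The almost simple factors of $G$ give decompositions $W=\prod W_\alpha$ and
$\uc=\prod\uc_\alpha$. Pull back along the isogeny to $G$ from the product of
these factors and the central torus. By the K\"unneth formula, $\C_\zeta^\uc$ is
then an external tensor product of categorifications of the rings
$J_{\uc_\alpha}$. Both assertions pass to external products. So it is enough to
prove them for a categorification of $J_\uc$, where $W$ is a reflection subgroup
of an irreducible Weyl group.

If such a $W$ has a factor of type $E$, $F$ or $G$, then its other factors are
of type $A$. Hence $\G$ is an elementary abelian 2-group or one of
$S_3,S_4,S_5$. If $\uc$ is not exceptional, Theorem~\ref{unique} gives (b), and
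therefore (a).

Let $\uc$ be exceptional. Then $\G=\BZ/2\BZ$, there are two simple modules $E$,
and $\dim1_iE=1$ for both of them and all $i$, see \cite{french}. So
$|B_{ij}|=2$ for all $i,j$, and by \eqref{dim} the set $B_{ii}=\{1_i,g_i\}$ is a
group. Let $B_{ij}=\{x,y\}$. The product $yx^*$ is nonzero and does not contain
$1_i$. So it contains $g_i$, which means that $g_ix=y$. It follows that $xx^*$
does not contain $g_i$, and $xx^*=1_i$. Thus $B$ is a connected groupoid with
vertex groups $\BZ/2\BZ$. Hence $J_\uc$ is the based ring of $I\times I$
matrices over $\BZ[\BZ/2\BZ]$. This is $K_\G(I\times I)$ for the trivial action
of $\G$ on $I$.
\end{proof}

\subsection{Remark}
Theorem~\ref{unique} does not extend to exceptional cells, since the ring of
such a cell has a second categorification, twisted by the nontrivial class in
$H^3(\BZ/2\BZ,k^\times)$. Ostrik \cite{Oexc} showed, using character sheaves,
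that the truncated convolution category is the twisted one.

\end{document}
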